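\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{mdframed}
\usepackage[colorlinks]{hyperref}
\newenvironment{itembox}[1]{\begin{mdframed}[frametitle={#1}]}{\end{mdframed}}
\numberwithin{equation}{section}
\newcommand{\I}{\mathbb{I}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Kt}{\widetilde{K}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\rk}{rk}

\title{\textbf{Summation of Supergroup Instantons}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We evaluate the instanton sum of $\U(n_0|n_1)$ gauge theory, in which every power of the coupling receives infinitely many contributions.
We first show that, when the Coulomb moduli are the corners of Young diagrams, the sum terminates at each order and equals the partition function of ordinary $\U(n_0-n_1)$ theory, in four, five and six dimensions.
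For the pure four-dimensional theory with $n_0\neq n_1$ we prove the converse: away from explicit resonances, the sum diverges at every order for all other moduli.
We then turn to five dimensions at Chern--Simons level one, and sum the series for $\U(m|m)$ and $\U(m+1|m)$, for every $m$ and at generic Coulomb moduli.
The $\U(m+1|m)$ theory differs from $\U(1)$ theory by a ratio of elliptic gamma functions.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A gauge theory can be built on a Lie supergroup in the same way as on a Lie group, at the price of unitarity.
For $\U(n_0|n_1)$, the supertrace gives opposite signs to the kinetic terms of the two bosonic subgroups, and the odd gauge fields cancel part of the even ones in every loop.
Perturbation theory therefore depends only on the superdimension $n_0-n_1$~\cite{AGM91,Yos92,Vaf14,DHJV18}.
Whether the theory really differs from $\U(n_0-n_1)$ theory is a non-perturbative question, and with eight supercharges one expects instanton counting~\cite{Nek04} to decide it.

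The relevant formula is due to Kimura and Pestun, and it is the basis of the non-perturbative part of Kimura's survey~\cite{Kim23}.
\begin{itembox}{Supergroup instanton sum~\cite{KP19,Kim23}}
The partition function is a sum over an $n_0$-tuple $\lambda^0$ and an $n_1$-tuple $\lambda^1$ of Young diagrams, with explicit weights $Z_\lambda$,
\begin{equation}
Z=\sum_{\lambda=(\lambda^0,\lambda^1)}\q^{|\lambda^0|-|\lambda^1|}Z_\lambda .
\label{eq:sum}
\end{equation}
\end{itembox}
Positive and negative instantons have opposite charges, so each coefficient of $\q^k$ is itself an infinite series.
The expression is treated as formal in~\cite{KP19}.
Its summand has been rederived from the topological vertex~\cite{KS20} and from quantum toroidal intertwiners~\cite{Nos22}, extended to orthosymplectic groups~\cite{KS23}, and truncated by Higgsing with matter~\cite{KN21,Nie21}.
The convergence theorems for ordinary groups~\cite{FM18,LF26} do not apply, since they use a different summand and small fugacities, whereas the two fugacities in~\eqref{eq:sum} have product one.
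To our knowledge, the sum itself has not been evaluated, nor has its convergence been determined.

In this article we carry out the summation. There are three main results.
\begin{itemize}
\item If the Coulomb moduli are the inner and outer corners of $n=n_0-n_1$ Young diagrams, then~\eqref{eq:sum} equals the $\U(n)$ partition function up to an explicit factor, and normalized observables agree.
These moduli are Zariski dense.
See~\eqref{eq:reduction}.
\item In the pure four-dimensional theory with $n_0\ne n_1$, these are the only moduli at which the sum converges, apart from resonances that we exclude.
At all other moduli every instanton sector contains unbounded terms.
See Sec.~\ref{sec:4d}.
\item In five dimensions at level one, the sums for $\U(m|m)$ and $\U(m+1|m)$ are explicit infinite products, with no condition on the Coulomb moduli.
See~\eqref{eq:mm} and~\eqref{eq:wall}.
We also prove that the series converges on an open set of parameters, for all ranks, if the level exceeds $|n_0-n_1|$.
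\end{itemize}

Several ideas are borrowed.
Describing a Young diagram by its corners goes back to Kerov~\cite{Ker00}, and interpolating in the sizes of its rectangles to Stanley~\cite{Sta04}.
Rewriting instanton weights row by row is standard; see, e.g.,~\cite{Kim23,Nie21}.
The five-dimensional formulas are deduced from Aomoto's bilateral summation~\cite{Aom98,IF17} by continuation in the number of variables, in the spirit of Ismail's proof of the ${}_1\psi_1$ sum~\cite{Ism77}.

We do not obtain a closed form at generic moduli for $|n_0-n_1|\ge2$, and the four-dimensional criterion does not cover $n_0=n_1$.
The product formulas are proved as identities of formal power series. We prove analytic convergence only in the range given in Sec.~\ref{sec:conv}.

\subsection*{Organization of the article}

In Sec.~\ref{sec:setup}, we recall the weights, explain the meaning of the sum at special moduli, and rewrite it in terms of rows.
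In Sec.~\ref{sec:reduction}, we derive the reduction to $\U(n)$ theory.
In Sec.~\ref{sec:4d}, we determine where the four-dimensional sum converges.
In Sec.~\ref{sec:5d}, we derive the five-dimensional product formulas and study their convergence.

\subsection*{Notations}

We put $q_i=\ee^{\epsilon_i}$, $q_{12}=q_1q_2$, $\epsilon_{12}=\epsilon_1+\epsilon_2$ and $P=(1-q_1)(1-q_2)$.
For a character $A=\sum_i n_i\ee^{x_i}$ with $n_i\in\mathbb Z$, we write $A^\vee=\sum_i n_i\ee^{-x_i}$, $\rk A=\sum_i n_i$, $\det A=\prod_i\ee^{n_ix_i}$, and
\begin{equation}
\I[A]=\prod_i[x_i]^{n_i},\qquad
[x]=\begin{cases}x&(4d)\\ 1-\ee^{-x}&(5d)\\ \theta(\ee^{-x};p)&(6d)\end{cases}
\end{equation}
where $\theta(x;p)=(x;p)_\infty(p/x;p)_\infty$.
For a Young diagram $\lambda$ with $\ell(\lambda)$ rows, and for $d\in\mathbb Z$, we define
\begin{equation}
B_\lambda=\sum_{(i,j)\in\lambda}q_1^{i-1}q_2^{j-1},\qquad b(d)=\frac{1-q_2^d}{1-q_2}.
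\end{equation}
Thus rows extend in the $\epsilon_2$-direction.

\paragraph{Special functions}
We put $\Exp[A]=\exp\sum_{j\ge1}A^{[j]}/j$, where $A^{[j]}$ is obtained by raising every variable to the $j$-th power.
In five dimensions $\I[A]=\Exp[-A^\vee]$.
The elliptic gamma function is
\begin{equation}
\Gamma(x)=\Exp\Big[\frac{x-q_{12}/x}{P}\Big]=\prod_{i,j\ge0}\frac{1-q_1^{i+1}q_2^{j+1}/x}{1-q_1^iq_2^jx},
\end{equation}
where the product converges for $|q_1|,|q_2|<1$.

\section{Supergroup instanton sum}\label{sec:setup}

\subsection{Fixed point weights}

We follow~\cite[Sec.~5.4]{Kim23}.
Let $u^\sigma_\alpha=\ee^{a^\sigma_\alpha}$ be the even ($\sigma=0$) and odd ($\sigma=1$) Coulomb moduli, and set
\begin{equation}
N_\sigma=\sum_\alpha u^\sigma_\alpha,\qquad
K_0=\sum_\alpha u^0_\alpha B_{\lambda^0_\alpha},\qquad
K_1=q_{12}^{-1}\sum_\beta u^1_\beta B^\vee_{\lambda^1_\beta}.
\end{equation}
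With $N=N_0-N_1$, $K=K_0-K_1$ and $Y=N-PK$, the weight is
\begin{equation}
Z_\lambda=\I[-T(N,K)],\qquad
T(N,K)=N^\vee K+q_{12}^{-1}K^\vee N-P^\vee K^\vee K=\frac{N^\vee N-Y^\vee Y}{P}.
\label{eq:T}
\end{equation}
We allow the insertion of a characteristic class $\mathcal O(K)$, such as a Chern--Simons term $(\det K)^\kappa$, hypermultiplets with generic masses, or $\mathscr Y$-functions at generic points.
We denote by $Z_{k_0|k_1}$ the finite sum of $\mathcal O(K)Z_\lambda$ over $|\lambda^\sigma|=k_\sigma$.

The last expression in~\eqref{eq:T} implies
\begin{equation}
T(N,K+K')=T(N,K)+T(N-PK,K').
\label{eq:cocycle}
\end{equation}
Introducing $\Kt=q_{12}^{-1}K_1^\vee=\sum_\beta B_{\lambda^1_\beta}/u^1_\beta$, we also have
\begin{gather}
T(N,K)=T(N_0,K_0)+T(N_1^\vee,\Kt)-X-q_{12}^{-1}X^\vee,
\label{eq:split}\\
X=N_1^\vee K_0+N_0\Kt-PK_0\Kt=\sum_{\alpha,\beta}\frac{u^0_\alpha}{u^1_\beta}D_{\lambda^0_\alpha\lambda^1_\beta},
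\qquad D_{\lambda\mu}=B_\lambda+B_\mu-PB_\lambda B_\mu .
\end{gather}
The first two terms of~\eqref{eq:split} are tangent characters of ordinary instanton moduli spaces.
The character $D_{\lambda\mu}$ is a polynomial in $q_1,q_2$.
From $1-PD_{\lambda\mu}=(1-PB_\lambda)(1-PB_\mu)$ we find
\begin{equation}
D_{\lambda\mu}\big|_{q_2=0}=\sum_{i=0}^{\ell(\lambda)+\ell(\mu)-1}q_1^i,\qquad
D_{\lambda\mu}\big|_{q_1=0}=\sum_{j=0}^{\lambda_1+\mu_1-1}q_2^j .
\label{eq:D}
\end{equation}
In particular, only monomials divisible by $q_{12}$ can have negative coefficients in $D_{\lambda\mu}$.

We remark that~\eqref{eq:split} has two symmetries.
One exchanges $\epsilon_1\leftrightarrow\epsilon_2$ and transposes all diagrams.
The other exchanges $(N_0,K_0)\leftrightarrow(N_1^\vee,\Kt)$, and hence $n_0\leftrightarrow n_1$.

\subsection{Regularity}\label{sec:reg}

At the moduli of interest, individual weights can take the form $0/0$.
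We show that they combine into regular functions.
Define the cones
\begin{equation}
\mathcal C=\mathbb Z_{\ge0}\epsilon_1+\mathbb Z_{\ge0}\epsilon_2,\qquad \mathcal C_+=\epsilon_{12}+\mathcal C .
\end{equation}
We call a point $\mathbf a=(a,\epsilon)$ \emph{non-resonant} if $\epsilon_1,\epsilon_2$ are linearly independent over $\mathbb Q$ and
\begin{equation}
a^\sigma_\alpha-a^\sigma_\beta\notin\mathcal C_+,\qquad a^1_\beta-a^0_\alpha\notin\mathcal C_+
\qquad\text{for all }\alpha,\beta,\sigma.
\end{equation}
In five and six dimensions we also require that an integer combination $x$ of the parameters satisfies $[x]=0$ only if $x=0$.

Let $\mathfrak M=\mathfrak M_{n_0,k_0}\times\mathfrak M_{n_1,k_1}$ be the product of two resolved ADHM spaces, with framings $N_0,N_1^\vee$ and tautological bundles $K_0,\Kt$.
Its torus fixed points are the $\lambda$ with $|\lambda^\sigma|=k_\sigma$.
For a connected component $F$ of the zero locus of the vector field generated by $\mathbf a$, put
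\begin{equation}
Z_F=\sum_{\lambda\in F}\mathcal O(K)Z_\lambda ,
\end{equation}
viewed as a function of the parameters near $\mathbf a$.
For generic $\mathbf a$, each $F$ is a single point.

Let $\mathbf a$ be non-resonant.
Each factor of $\mathfrak M$ maps properly to the affine ADHM quotient~\cite{NY05}.
The coordinate ring of this quotient is generated by traces of words in the ADHM matrices $B_1,B_2$ and by the entries of $J\,(\text{word})\,I$~\cite{LP90}.
Up to sign, these generators have weights in $\mathcal C\setminus\{0\}$ and in $a^\sigma_\alpha-a^\sigma_\beta+\mathcal C_+$.
None of these weights vanishes, so $F$ lies over the origin and is a compact manifold.

Over $F$, we decompose the virtual bundle $X+q_{12}^{-1}X^\vee-T\mathfrak M$ according to the eigenvalues $x_0$ of $\mathbf a$.
The index of a part with $x_0\ne0$ is the multiplicative class of the invertible series $[x_0+x]$, and is regular at $\mathbf a$.
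The part with $x_0=0$ is $X_0-TF$, where $X_0$ comes from $X+q_{12}^{-1}X^\vee$.
By~\eqref{eq:D} and the condition $a^1_\beta-a^0_\alpha\notin\mathcal C_+$, the character of $X_0$ has no negative coefficient at any fixed point.
The product of its weights is therefore the restriction of the equivariant Chern class $c_{\rk X_0}(X_0)$.
Hence
\begin{equation}
Z_F=\sum_{\lambda\in F}\frac{(c_{\rk X_0}(X_0)\,\omega)|_\lambda}{e(T_\lambda F)}=\int_Fc_{\rk X_0}(X_0)\,\omega ,
\end{equation}
where $\omega$ collects $\mathcal O$, the parts with $x_0\neq0$, and the multiplicative class of $[x]/x$ for $X_0-TF$.
The second equality is the localization formula on $F$~\cite{AB84}.
Since $F$ is compact and $\omega$ is regular, we obtain the following.
\begin{itembox}{Regularity of the instanton sum}
At a non-resonant point, every $Z_F$, and hence every $Z_{k_0|k_1}$, is holomorphic in the parameters.
\end{itembox}
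At such a point we understand~\eqref{eq:sum} as the sum of the values $Z_F(\mathbf a)$.
These can be computed by approaching $\mathbf a$ in any convenient way.

\subsection{Row decomposition}\label{sec:rows}

Let $m=n_1\le n_0$, and impose
\begin{equation}
u^1_\beta=u^0_\beta q_1^{M_\beta},\qquad M_\beta\in\mathbb Z_{>0},\qquad \beta=1,\dots,m,
\label{eq:rowlocus}
\end{equation}
keeping $u^0,q_1,q_2$ independent.
The only monomials in~\eqref{eq:split} that can become trivial belong to $q_1^{-M_\beta}D_{\lambda^0_\beta\lambda^1_\beta}$.
By~\eqref{eq:D}, the trivial monomial has coefficient one if $\ell(\lambda^0_\beta)+\ell(\lambda^1_\beta)>M_\beta$, and is absent otherwise.
Thus no weight is singular, and $Z_\lambda\ne0$ exactly when $\ell(\lambda^0_\beta)+\ell(\lambda^1_\beta)\le M_\beta$ for all $\beta$.

We encode such a pair by a \emph{block} of $M_\beta$ rows.
The rows have bases $\xi_i=u^0_\beta q_1^{i-1}$ and signed lengths
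\begin{equation}
(\nu_1,\dots,\nu_{M_\beta})=(\lambda^0_{\beta,1},\lambda^0_{\beta,2},\dots,0,\dots,0,\dots,-\lambda^1_{\beta,2},-\lambda^1_{\beta,1}).
\end{equation}
Every non-increasing integer sequence arises exactly once in this way.
To each remaining index $\alpha>m$ we attach $L$ rows with bases $u^0_\alpha q_1^{i-1}$ and lengths $\lambda^0_{\alpha,i}$.
We take $L$ so large that the last of these rows is empty.
Then
\begin{equation}
K=\sum_i\xi_i\,b(\nu_i),\qquad N=(1-q_1)\sum_i\xi_i+R,\qquad Y=(1-q_1)\sum_i\xi_iq_2^{\nu_i}+R,
\end{equation}
where $i$ runs over all rows and $R=q_1^L\sum_{\alpha>m}u^0_\alpha$.
Substituting into~\eqref{eq:T} gives the following.
\begin{itembox}{Row form of the weights}
Under~\eqref{eq:rowlocus}, the fixed points with non-zero weight are labeled by row lengths $\nu$ that are non-increasing in each block. Their weights are $Z_\lambda=\I[-T]$ with
\begin{equation}
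-T=(q_1^{-1}-1)\sum_{i\ne j}\frac{\xi_j}{\xi_i}\,b(\nu_j-\nu_i)
-\sum_i\Big(R^\vee\xi_i\,b(\nu_i)-\frac{R}{q_1\xi_i}\,b(-\nu_i)\Big).
\label{eq:rowform}
\end{equation}
\end{itembox}

\section{Reduction to ordinary gauge theory}\label{sec:reduction}

\subsection{Corner locus}

Consider ordinary $\U(n)$ theory with framing $W=\sum_{\gamma=1}^nw_\gamma$.
For an $n$-tuple $\rho$ of Young diagrams, put $K_\rho=\sum_\gamma w_\gamma B_{\rho_\gamma}$, and let $\mathcal Z_\rho=\I[-T(W,K_\rho)]$ be the Nekrasov weight.
Fix an $n$-tuple $\Lambda$ with $m$ removable boxes in total.
With the convention $\Lambda_{\gamma,0}=\infty$, we have
\begin{equation}
W-PK_\Lambda=\sum_\gamma w_\gamma\Bigg(\sum_{i:\,\Lambda_{\gamma,i-1}>\Lambda_{\gamma,i}}q_1^{i-1}q_2^{\Lambda_{\gamma,i}}
-\sum_{i:\,\Lambda_{\gamma,i}>\Lambda_{\gamma,i+1}}q_1^{i}q_2^{\Lambda_{\gamma,i}}\Bigg).
\label{eq:corner}
\end{equation}
There are $n+m$ positive monomials, the inner corners, and $m$ negative ones, the outer corners.
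The \emph{corner locus} of $\U(n+m|m)$ theory is the set of moduli with $N=W-PK_\Lambda$ for some $W$ and $\Lambda$.
The $2m$ side lengths of the staircases are arbitrary positive integers, so this locus is Zariski dense in the Coulomb branch.

For generic $w$ and $\epsilon$, such a point is non-resonant.
Indeed, two distinct corners of the same parity on one diagram differ by $r\epsilon_1+s\epsilon_2$ with $rs<0$.
An outer corner in row $i$ and an inner corner in row $j$ differ by $(i-j+1)\epsilon_1+(\Lambda_{\gamma,i}-\Lambda_{\gamma,j})\epsilon_2$, and these two coefficients cannot both be positive.

\subsection{Reduction formula}

By Sec.~\ref{sec:reg}, we may approach the corner locus in two steps.
Each maximal run of equal positive parts of $\Lambda_\gamma$ begins at an inner corner and ends at an outer corner.
These two corners satisfy~\eqref{eq:rowlocus}, with $M_\beta$ the length of the run.
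We first impose these $m$ relations and use the row form~\eqref{eq:rowform}.
We then move the even moduli to their corner values.
The blocks stack on top of each other, and the bases of the rows become
\begin{equation}
\xi_{\gamma,i}\longrightarrow w_\gamma q_1^{i-1}q_2^{\Lambda_{\gamma,i}},\qquad i=1,\dots,L_\gamma ,
\end{equation}
while $R\to\sum_\gamma w_\gamma q_1^{L_\gamma}$, where $L_\gamma=\ell(\Lambda_\gamma)+L$.
Put $\rho_{\gamma,i}=\Lambda_{\gamma,i}+\nu_{\gamma,i}$.

We list the monomials of~\eqref{eq:rowform} that become trivial in the second step.
Those involving two different $\gamma$ stay generic, so we fix $\gamma$ and examine the power of $q_1$.
It is non-zero in $\xi_j/\xi_i$ and in $R^\vee\xi_i$.
In $R/q_1\xi_i$ it vanishes only for the last row, where $b(-\nu_i)=0$.
In $\xi_j/q_1\xi_i$ it vanishes only for $j=i+1$, and this term becomes
\begin{equation}
q_2^{\Lambda_{\gamma,i+1}-\Lambda_{\gamma,i}}\,b(\nu_{\gamma,i+1}-\nu_{\gamma,i})
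=b(\rho_{\gamma,i+1}-\rho_{\gamma,i})-b(\Lambda_{\gamma,i+1}-\Lambda_{\gamma,i}).
\end{equation}
The constant term of $b(d)$ is one for $d>0$ and zero otherwise, and $\Lambda_{\gamma,i+1}\le\Lambda_{\gamma,i}$.
Hence every weight has a finite limit, and this limit vanishes unless each $\rho_\gamma$ is non-increasing.
Since the last row is empty, this means that $\rho$ is an $n$-tuple of Young diagrams.

Conversely, for every such $\rho$ the difference $\nu=\rho-\Lambda$ is non-increasing in each block, and non-negative in the rows where $\Lambda$ vanishes.
Thus $\rho$ comes from exactly one fixed point $\lambda$.
Positive instantons are the boxes of $\rho\setminus\Lambda$, and negative instantons are the boxes of $\Lambda\setminus\rho$.
In the limit $K=K_\rho-K_\Lambda$, so that~\eqref{eq:cocycle} gives
\begin{equation}
T(N,K)=T(W,K_\rho)-T(W,K_\Lambda),\qquad Y=W-PK_\rho .
\label{eq:Yequal}
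\end{equation}
The limit of $Z_\lambda$ is therefore $\mathcal Z_\rho/\mathcal Z_\Lambda$.

\begin{itembox}{Reduction formula}
Let $N=W-PK_\Lambda$ with generic $w$ and $\epsilon$. In four, five and six dimensions,
\begin{equation}
Z_{k_0|k_1}=\frac1{\mathcal Z_\Lambda}\sum_{|\rho\setminus\Lambda|=k_0,\ |\Lambda\setminus\rho|=k_1}\mathcal O(K_\rho-K_\Lambda)\,\mathcal Z_\rho .
\end{equation}
Each instanton sector $k=k_0-k_1$ has only finitely many non-zero contributions. For $\mathcal O=1$,
\begin{equation}
Z^{\U(n+m|m)}(N;\q)=\frac{\q^{-|\Lambda|}}{\mathcal Z_\Lambda}\,Z^{\U(n)}(W;\q).
\label{eq:reduction}
\end{equation}
\end{itembox}

The prefactor is exactly the difference of the perturbative parts.
The one-loop characters satisfy $N^\vee N/P=W^\vee W/P-T(W,K_\Lambda)$, which accounts for $\mathcal Z_\Lambda$.
The classical factor $\q^{-\operatorname{str}a^2/2\epsilon_1\epsilon_2}$ accounts for $\q^{|\Lambda|}$, because $\operatorname{str}a^2=\sum_\gamma(\log w_\gamma)^2-2\epsilon_1\epsilon_2|\Lambda|$.

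\subsubsection*{Example}

Take four-dimensional $\U(2|1)$ theory with $a^0=(\epsilon_2,\epsilon_1)$ and $a^1=\epsilon_{12}$, so that $\Lambda$ is a single box.
The reduction formula gives $Z=\epsilon_1\epsilon_2\,\q^{-1}\exp(\q/\epsilon_1\epsilon_2)$.
In agreement with this, a direct evaluation of~\eqref{eq:split} yields
\begin{equation}
Z_{0|1}=\epsilon_1\epsilon_2,\qquad
Z_{1|0}=\frac1{2\epsilon_2(\epsilon_1-\epsilon_2)}+\frac1{2\epsilon_1(\epsilon_2-\epsilon_1)}=\frac1{2\epsilon_1\epsilon_2}.
\end{equation}

\subsubsection*{$qq$-character}

By~\eqref{eq:Yequal}, observables built from $Y$ have the same normalized averages in the two theories.
In four dimensions, the average of the $qq$-character is therefore a polynomial of degree $n$~\cite{Nek16}.
In~\cite[Sec.~6.2]{Kim23} this average is identified with $\operatorname{sdet}(x-\Phi)$ to recover the Seiberg--Witten curve of~\cite{DHJV18}.
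We see that, on the corner locus, the poles of the superdeterminant do not survive the instanton sum.

\section{Convergence in four dimensions}\label{sec:4d}

In this section we show that the corner locus is the only place where the pure four-dimensional sum converges.
We take $\mathcal O=1$, $n_1\ge1$ and $n=n_0-n_1>0$.
We call $\mathbf a$ \emph{admissible} if $\epsilon_1,\epsilon_2$ are linearly independent over $\mathbb Q$ and
\begin{equation}
a^\sigma_\alpha-a^\sigma_\beta\notin\mathcal C\quad(\alpha\ne\beta),\qquad a^1_\beta-a^0_\alpha\notin\mathcal C_+\cup\{0\}.
\label{eq:adm}
\end{equation}
Admissible points are non-resonant.
They include the generic points of the Coulomb branch and the generic points of the corner locus.

\subsection{Graph of Coulomb moduli}

Join $a^1_\beta$ to $a^0_\alpha$ by an edge of color $i\in\{1,2\}$ if $a^1_\beta-a^0_\alpha\in\mathbb Z_{>0}\epsilon_i$.
By~\eqref{eq:adm}, each vertex has at most one edge of each color.
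A cycle would give a relation $M\epsilon_1=M'\epsilon_2$ with $M,M'>0$.
Hence the components are paths with alternating colors.

Call a path \emph{complete} if both its ends are even vertices; an isolated even vertex counts as complete.
A complete path is the staircase of corners~\eqref{eq:corner} of a single Young diagram.
Only complete paths have more even than odd vertices, so at least one exists.

If every odd vertex has two edges, then all paths are complete and $\mathbf a$ lies on the corner locus.
Each $Z_F$ is holomorphic at $\mathbf a$, so its value is the limit of its values at nearby generic points of that locus.
By Sec.~\ref{sec:reduction}, only finitely many of these are non-zero in each sector.

\subsection{Long rows}

Otherwise, some odd vertex $\beta$ lacks an edge, and by symmetry we may assume that it lacks color two.
Choose a complete path; it does not contain $\beta$.
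Let $\alpha_1$ be its end without an edge of color two, and $\alpha_2$ its end without an edge of color one.
Fix $k\in\mathbb Z$ and $d\ge1$. For large $j$, put $J=j+k-d$ and
\begin{equation}
\lambda^1_\beta=(j),\qquad \lambda^0_{\alpha_1}=(J),\qquad \lambda^0_{\alpha_2}=(1^d),
\end{equation}
with all other diagrams empty.
If $\alpha_1=\alpha_2$, we take the hook $\lambda^0_{\alpha_1}=(J+1,1^{d-1})$ instead.
This fixed point lies in sector $k$.

We first check that no part of~\eqref{eq:split} contains a zero weight.
\begin{itemize}
\item In the two tangent characters, the terms involving a single diagram have no zero weight, since $\epsilon_1/\epsilon_2$ is irrational.
The off-diagonal terms linear in $K_0$ or $\Kt$ have none by~\eqref{eq:adm}.
\item If $\alpha_1\ne\alpha_2$, a box of the row and a box of the column differ by $r\epsilon_1+s\epsilon_2$ with $rs<0$.
Hence the off-diagonal part of $P^\vee K_0^\vee K_0$ has no zero weight.
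\item By~\eqref{eq:adm}, a zero weight in $X+q_{12}^{-1}X^\vee$ must come from an edge $M\epsilon_i$ of the graph.
By~\eqref{eq:D}, it requires the two diagrams on this edge to have total extent greater than $M$ in the direction $\epsilon_i$.
No edge joins two non-empty diagrams. Each non-empty diagram has extent one along its only possible edge.
\end{itemize}
Thus $\lambda$ is an isolated component $F$, and $Z_\lambda$ is finite and non-zero.

To estimate it, let $\I'$ be the index with zero weights omitted, which is multiplicative.
For any fixed $x$, Stirling's formula shows that the product of the non-zero numbers $|x+i\epsilon_2|$ with $0\le i<L$ is of order $L!\,|\epsilon_2|^LL^{\operatorname{Re}(x/\epsilon_2)-1}$.
For a fixed character $A$ it follows that
\begin{equation}
\big|\I'[A\,b(\pm L)]\big|\asymp\big(L!\,|\epsilon_2|^L\big)^{\pm\rk A}L^{\delta_\pm}\qquad(L\to\infty).
\label{eq:stirling}
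\end{equation}
The exponents $\delta_\pm$ depend on $A$ only through its rank and its first moment, that is, the signed sum of its weights.

Write $K=K_c+H$, where $K_c$ is the column of $d$ boxes and
\begin{equation}
H=\xi\,b(J)+\xi'\,b(-j),\qquad \xi'=u^1_\beta/q_1 .
\end{equation}
Here $\xi=u^0_{\alpha_1}$, or $\xi=u^0_{\alpha_1}q_2$ for the hook.
Put $Y_c=N-PK_c$.
Using~\eqref{eq:cocycle} and $b(L)^\vee=-q_2b(-L)$, we find
\begin{equation}
T=T(N,K_c)+Y_c^\vee\big(\xi\,b(J)+\xi'b(-j)\big)-\frac{Y_c}{q_1}\Big(\frac{b(-J)}{\xi}+\frac{b(j)}{\xi'}\Big)-P^\vee H^\vee H .
\end{equation}
The first term does not depend on $j$.
The character $Y_c$ has rank $n$ and the same first moment as $N$, whatever $d$ is.
For the last term we use
\begin{equation}
P^\vee b(e)^\vee b(e')=(1-q_1^{-1})\big(b(e')+b(-e)-b(e'-e)\big).
\end{equation}
It is thus a sum of terms of the form~\eqref{eq:stirling} with $\rk A=0$, with $A$ independent of $d$, and with $L\in\{J,j,J+j\}$.
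Collecting the factors, we obtain
\begin{equation}
|Z_\lambda|\asymp\Big(\frac{j!}{J!}\Big)^{2n}j^{\delta}\asymp j^{\,2n(d-k)+\delta}\qquad(j\to\infty),
\end{equation}
where $\delta$ is independent of $d$.
Since $n>0$, the exponent can be made arbitrarily large by increasing $d$.

\begin{itembox}{Convergence criterion in four dimensions}
Let $n_0>n_1\ge1$, and let $\mathbf a$ be admissible.
\begin{enumerate}
\item If $\mathbf a$ lies on the corner locus, every instanton sector of the pure theory is a finite sum. Its value is given by~\eqref{eq:reduction}, read at each order in $\q$ as an identity of rational functions of $\log w_\gamma$.
\item Otherwise the fixed point sum diverges in every sector $k\in\mathbb Z$. For any $p>0$, the sector contains a sequence of isolated fixed points with $|Z_\lambda|/|\lambda^1|^{p}\to\infty$.
\end{enumerate}
\end{itembox}
The case $n_0<n_1$ follows from the second symmetry of~\eqref{eq:split}.
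We remark that the divergence concerns the sum over fixed points. It does not rule out a resummation.

\section{Exact summation in five dimensions}\label{sec:5d}

In five dimensions, a Chern--Simons term suppresses long rows and makes the sum meaningful at generic moduli.
We absorb $\q$ into a weight $f$ per box, and write
\begin{equation}
Z=\sum_\lambda Z_\lambda\,\frac{\prod_{\phi\in K_0}f(\phi)}{\prod_{\phi\in K_1}f(\phi)},\qquad
V=\det N=\frac{\prod_\alpha u^0_\alpha}{\prod_\beta u^1_\beta}.
\end{equation}
Here $\phi$ runs over the monomials.
The pure theory at level one has $f(\phi)=-z\phi$, with $z=-\q$.

\subsection{$\U(m|m)$ theory}

We add one even and one odd flavor to the level-one theory,
\begin{equation}
f(\phi)=z\,\frac{s-\phi}{1-c\phi},\qquad c=q_2c' .
\label{eq:f}
\end{equation}

\subsubsection*{Power series}

For a non-trivial monomial $vq_2^e$, with $v$ independent of $q_2$, the order of $\I[vq_2^e]$ at $q_2=0$ is $-\max(e,0)$.
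The order of $Z_\lambda$ is thus determined by $T$ at $u=q_1=1$.
There $P=0$ and $N=m-m=0$, so $T$ vanishes, and $Z_\lambda$ is a power series in $q_2$.

A positive box contributes $z$ times a power series in $q_2$.
For a negative box, both $c$ and $1/\phi$ are divisible by $q_2$, so that
\begin{equation}
\frac1{f(\phi)}=\frac1z\,\frac{c-1/\phi}{1-s/\phi}
\end{equation}
is $q_2/z$ times a power series in $q_2$.
Hence $\lambda$ first contributes at order $z^{|\lambda^0|}(q_2/z)^{|\lambda^1|}$, and the sum defines an element
\begin{equation}
Z\in\mathcal R[[z,q_2/z]],\qquad \mathcal R=\mathbb Q(q_1,u^0,u^1)[s,c'].
\label{eq:ring}
\end{equation}
Apart from monomials, the denominators of the coefficients come from the terms of $T$ with $q_2$-degree zero and positive multiplicity.
By~\eqref{eq:D}, these belong to the two tangent characters in~\eqref{eq:split}.
The coefficients can therefore be specialized to the locus~\eqref{eq:rowlocus}.

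\subsubsection*{Bilateral sum}

On that locus there are $M=\sum_\beta M_\beta$ rows, and
\begin{equation}
R=0,\qquad V^{-1}=q_1^M,\qquad N=(1-q_1)\Xi,\qquad \Xi=\sum_{i=1}^M\xi_i .
\end{equation}
Abbreviate $(x)=(x;q_2)_\infty$, and define
\begin{equation}
\Delta(x)=\prod_{i\ne j}\frac{(q_{12}x_i/x_j)}{(q_2x_i/x_j)},\qquad
h(x)=\frac{(cx)\,(q_2s/x)}{(zx)\,(q_2/zx)} .
\end{equation}
We have $h(q_2x)/h(x)=f(x)$ and $\I[v\,b(d)]=(q_2^{1-d}/v)/(q_2/v)$.
Hence~\eqref{eq:rowform} gives
\begin{equation}
Z=\sum_{\nu\in\mathbb Z^M}\frac{\Delta(\xi q_2^\nu)}{\Delta(\xi)}\prod_{i=1}^M\frac{h(\xi_iq_2^{\nu_i})}{h(\xi_i)} .
\label{eq:bilateral}
\end{equation}
We have extended the sum to all of $\mathbb Z^M$.
This is allowed because, for adjacent rows of one block, $\Delta$ contains the factor $(q_2^{1+\nu_i-\nu_{i+1}})$, which vanishes if $\nu_i<\nu_{i+1}$.

We now use Aomoto's summation~\cite{Aom98}, in the symmetric form given in~\cite[Prop.~3.6 and Sec.~3.3]{IF17}.%
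\footnote{The parameters of~\cite{IF17} are $q=q_2$, $t=q_1^{-1}$, $a_1=q_2/c$, $b_1=1/s$ and $q^\alpha=zsq_1^{M-1}$.}
For $0<q_2<1$, generic $q_1$, sufficiently small $|zs|$ and $|c/z|$, and any $\xi$ away from the poles of the summand, it states that
\begin{equation}
\sum_{\nu\in\mathbb Z^M}\Delta(\xi q_2^\nu)\prod_{i=1}^Mh(\xi_iq_2^{\nu_i})
=\prod_{i=1}^M\frac{(q_2)\,(q_2q_1^i)\,(csq_1^{i-1})}{(q_{12})\,(zsq_1^{i-1})\,(cq_1^{i-1}/z)} .
\label{eq:aomoto}
\end{equation}

Fix generic values of $q_1,u^0,s,c'$.
The ratio of $\Delta$'s in~\eqref{eq:bilateral} is a product of at most $2M\sum_i|\nu_i|$ factors, each uniformly bounded for small $q_2$.
The term $\nu$ is thus bounded by a product in which row $i$ contributes $(C|z|)^{\nu_i}$ if $\nu_i\ge0$ and $(C|q_2/z|)^{-\nu_i}$ otherwise, for a constant $C$.
So~\eqref{eq:bilateral} converges normally near the origin in $(z,q_2/z)$, and~\eqref{eq:aomoto} also evaluates it as a power series.

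We express the result through $N$ and $V$.
From $(x)=\Exp[-x/(1-q_2)]$ and $N^\vee=(1-q_1^{-1})\Xi^\vee$, we get
\begin{subequations}
\begin{align}
\text{right side of \eqref{eq:aomoto}}&=\frac{(q_2)^M}{(q_{12})^M}\Exp\Big[\frac{(1-V^{-1})(zs+c/z-cs-q_{12})}{P}\Big],\\
\frac1{\Delta(\xi)}&=\frac{(q_{12})^M}{(q_2)^M}\Exp\Big[\frac{q_{12}NN^\vee}{P}\Big],\\
\prod_i\frac1{h(\xi_i)}&=\Exp\Big[\frac{(c-z)N+q_{12}(z^{-1}-s)N^\vee}{P}\Big].
\end{align}
\end{subequations}
The product of these three expressions has no explicit dependence on the integers $M_\beta$, and it defines an element of the ring~\eqref{eq:ring} for arbitrary $u^1$.
Each coefficient of its difference from $Z$ is a rational function that vanishes on~\eqref{eq:rowlocus} for all $M_1,\dots,M_m$.
These loci are Zariski dense, so the difference is zero.

\begin{itembox}{Product formula for $\U(m|m)$ theory}
For every $m$, with the weight~\eqref{eq:f} and independent Coulomb moduli, we have in $\mathcal R[[z,q_2/z]]$
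\begin{equation}
Z=\Exp\Big[\frac{q_{12}NN^\vee+(1-V^{-1})(zs+\frac cz-cs-q_{12})+(c-z)N+q_{12}(\frac1z-s)N^\vee}{P}\Big].
\label{eq:mm}
\end{equation}
In particular, the pure theory at level one, $s=c=0$, has
\begin{equation}
Z=\Exp\Big[\frac{q_{12}(NN^\vee+V^{-1}-1)}{P}\Big]\prod_{\alpha=1}^m\frac{\Gamma(zu^1_\alpha)}{\Gamma(zu^0_\alpha)} .
\label{eq:mmpure}
\end{equation}
\end{itembox}
The factor $\Exp[q_{12}NN^\vee/P]$ is the inverse of the one-loop determinant $\I[N^\vee N/P]$.
The instantons thus cancel the vector multiplet determinant exactly.

\subsubsection*{Example}

For $\U(1|1)$, put $v=u^0/u^1$, $x=zu^1$ and $y=q_{12}/zu^0$. Then~\eqref{eq:mmpure} reads
\begin{equation}
Z=\Exp\Big[\frac{(1-v)(x+y+q_{12})}{P}\Big].
\end{equation}
At $v=q_1^{-1}$ this is the Jacobi triple product identity.
As a check at generic $v$, the fixed point with one box in each diagram contributes
\begin{equation}
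xy\,\frac{(1-v)(1-vq_1)(1-vq_2)(1-vq_1^2q_2)(1-vq_1q_2^2)}{P^2(1-vq_{12}^2)} .
\end{equation}
Its leading term is $q_{12}(1-v)(1-vq_1)/v(1-q_1)^2$.
This equals the term of order $z^0q_2$ in the product, namely $q_{12}(1-v)^2/v(1-q_1)^2+q_{12}(1-v)/(1-q_1)$.

\subsection{$\U(m+1|m)$ theory}

We apply~\eqref{eq:mm} to $\U(m+1|m+1)$ theory with $u^1_{m+1}=t$ and $c=q_{12}/t$.
Then $1/f$ vanishes at the first box $\phi=t/q_{12}$ of $\lambda^1_{m+1}$, so this diagram is empty.
Let $N$ and $V$ now refer to the remaining moduli.
We have $T(N-t,K)=T(N,K)-K/t-tK^\vee/q_{12}$.
The last two terms multiply $f$ by $(1-t/\phi)(1-q_{12}\phi/t)$, and we are left with $\U(m+1|m)$ theory with
\begin{equation}
f(\phi)=-z\phi\,(1-s/\phi)(1-t/\phi).
\label{eq:f2}
\end{equation}
This is the level-one theory with two fundamental hypermultiplets.
Substituting $N\to N-t$ and $V\to V/t$ in~\eqref{eq:mm}, we obtain
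\begin{equation}
Z=\Exp\Big[\frac{q_{12}(NN^\vee-1)+z(s-V)(1-\frac tV)-z(N-V)+q_{12}(\frac1z-s-t)(N^\vee-V^{-1})}{P}\Big].
\end{equation}
For $m=0$ we have $N=V$, and this is the known $\U(1)$ partition function $\Exp[z(s-V)(1-t/V)/P]$.
We define the full partition function by including the one-loop determinants,
\begin{equation}
Z_{\mathrm{full}}=\Exp\Big[\frac{q_{12}(s+t-N)N^\vee}{P}\Big]\,Z .
\end{equation}

\begin{itembox}{Non-perturbative difference between $\U(m+1|m)$ and $\U(1)$}
For every $m$, with the weight~\eqref{eq:f2} and independent Coulomb moduli, we have as power series in $z$ and $q_2/z$
\begin{equation}
Z_{\mathrm{full}}^{\U(m+1|m)}(N)=\frac{\Gamma(zV)\prod_{\beta=1}^m\Gamma(zu^1_\beta)}{\prod_{\alpha=1}^{m+1}\Gamma(zu^0_\alpha)}\;Z_{\mathrm{full}}^{\U(1)}(V).
\label{eq:wall}
\end{equation}
\end{itembox}
The coefficients on both sides are polynomials in $s$ and $t$, so the formula includes the pure theory $s=t=0$.
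The ratio of elliptic gamma functions does not depend on the masses.

We remark that on the corner locus, where $N-V=-PK_\Lambda$, this ratio collapses to
\begin{equation}
\Exp[zK_\Lambda-K_\Lambda^\vee/z]=(-z)^{-|\Lambda|}(\det K_\Lambda)^{-1}.
\end{equation}
This is the factor predicted by the reduction formula, which was derived independently.
Hence~\eqref{eq:wall} continues the reduction formula to generic moduli.

\subsection{Convergence}\label{sec:conv}

Finally, we bound $Z_{k_0|k_1}$ for arbitrary $n_0,n_1\ge1$, with $\mathcal O=(\det K)^\kappa$ and an integer level $\kappa>|n_0-n_1|$.
Following~\cite{FM18}, we use unitary matrix integrals.

For an ordinary framing $W=\sum_\gamma w_\gamma$ with $|q_1|,|q_2|<1$ and $|q_{12}|r<|w_\gamma|<r$, the contour integral formula reads
\begin{equation}
\sum_{|\rho|=k}g(K_\rho)\mathcal Z_\rho=\int_{\U(k)}\!dU\,g(\Phi)\Exp\big[(q_1+q_2-q_{12})\Phi\Phi^\vee+W\Phi^\vee+q_{12}W^\vee\Phi\big].
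\label{eq:lmns}
\end{equation}
Here the monomials of $\Phi$ are the eigenvalues $\phi_i$ of $rU$, and $dU$ is the normalized Haar measure.
It is proved in~\cite[Theorem~1]{FM18} for $g=\prod_ig_0(\phi_i)$ with $g_0$ a polynomial, in a smaller range of parameters.
By linearity and analyticity, it holds for all symmetric polynomials $g$ in the stated range.

It also holds if $g$ is $(\det\Phi)^{-l}$ times a symmetric function holomorphic on the closed polydisc, provided $l<\rk W$.
In that case each variable carries a factor vanishing at $\phi_i=0$.
The two-body factors are homogeneous of degree zero, and stay bounded when one variable tends to zero.
The iterated residues therefore never meet a pole at the origin, and they express the integral through finitely many derivatives of $g$ at points with non-zero coordinates.
A symmetric polynomial can match these derivatives and the values $g(K_\rho)$, so~\eqref{eq:lmns} carries over.

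We have $\det K=q_{12}^{k_1}\det K_0\det\Kt$ and $\I[X+q_{12}^{-1}X^\vee]=\pm(\det X)^{-1}\Exp[-(1+q_{12})X]$.
Hence
\begin{equation}
Z_{k_0|k_1}=\pm(\det N_1)^{k_0}\Big(\frac{q_{12}^\kappa}{\det N_0}\Big)^{k_1}
\sum_\lambda\frac{(\det K_0)^{\kappa-n_1}(\det\Kt)^{\kappa-n_0}\Exp[-(1+q_{12})X]}{\I[T(N_0,K_0)]\,\I[T(N_1^\vee,\Kt)]} .
\end{equation}
Assume that
\begin{equation}
|q_1|,|q_2|\le\tfrac18,\qquad |q_{12}|r_0<|u^0_\alpha|<r_0,\qquad |q_{12}|r_1<|u^1_\beta|^{-1}<r_1,\qquad r_0r_1<1 .
\label{eq:domain}
\end{equation}
Then $\Exp[-(1+q_{12})X]$ is holomorphic on the product of the two polydiscs.
Since $\kappa>|n_0-n_1|$, we may apply~\eqref{eq:lmns} to both $K_0$ and $\Kt$.

Let $p_j$ and $\tilde p_j$ be the traces of the $j$-th powers of the two unitary matrices.
The modulus of the integrand is at most
\begin{equation}
r_0^{(\kappa-n_1)k_0}r_1^{(\kappa-n_0)k_1}\exp\sum_{j\ge1}\frac1j\Big(c_j\big(|p_j|^2+|\tilde p_j|^2\big)+C\vartheta^j\big(|p_j|+|\tilde p_j|\big)\Big).
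\end{equation}
The constants $C$ and $\vartheta<1$ are independent of $k_0,k_1$, and
\begin{equation}
c_j=|q_1^j+q_2^j-q_{12}^j|+\tfrac12\big|(1+q_{12}^j)(1-q_1^j)(1-q_2^j)\big|(r_0r_1)^j\le0.91 .
\end{equation}
Using $C|p|\le|p|^2/20+5C^2$, we absorb the linear terms at the cost of a constant factor.
This replaces $c_j$ by a summable sequence $c'_j\le0.96$.

For a partition $\mu$, put $p_\mu=\prod_ip_{\mu_i}$, and let $\mathsf z_\mu$ be the order of the centralizer of a permutation of cycle type $\mu$.
The Frobenius formula gives $\int dU\,|p_\mu|^2\le\mathsf z_\mu$ for every matrix size~\cite{DS94}. Hence
\begin{equation}
\int dU\exp\sum_j\frac{c'_j|p_j|^2}{j}=\sum_\mu\frac{\prod_ic'_{\mu_i}}{\mathsf z_\mu}\int dU\,|p_\mu|^2\le\prod_j\frac1{1-c'_j}<\infty .
\end{equation}

\begin{itembox}{Convergence in five dimensions}
Let $\kappa>|n_0-n_1|$ and assume~\eqref{eq:domain}. Then $|Z_{k_0|k_1}|\le C'\varrho_0^{k_0}\varrho_1^{k_1}$, where
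\begin{equation}
\varrho_0=r_0^{\kappa-n_1}|\det N_1|,\qquad \varrho_1=\frac{|q_{12}|^\kappa r_1^{\kappa-n_0}}{|\det N_0|}.
\end{equation}
The series $\sum_{k_0,k_1}\q^{k_0-k_1}Z_{k_0|k_1}$ converges absolutely for $\varrho_1<|\q|<1/\varrho_0$.
\end{itembox}
If $\max_\alpha|u^0_\alpha|<\min_\beta|u^1_\beta|$, then~\eqref{eq:domain} can be satisfied, and the annulus is non-empty, for all sufficiently small $q_1,q_2$.
The constant $C'$ is uniform as $q_2\to0$.
For $n_0=n_1$ and $\kappa=1$, the series therefore converges normally near the origin in $(z,q_2/z)$, and~\eqref{eq:mmpure} holds there as an equality of analytic functions.

\end{document}
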